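# The hybrid argument approximates the total variation distance between product distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Guo, Jerrum and Wang showed that the total variation distance between two product distributions on $[q]^n$ can be approximated to relative error $\varepsilon$, with probability $1-\delta$, in time $O(n^2\varepsilon^{-2}\log(1/\delta))$. We give a half-page proof. It samples only from the two given distributions and uses a telescoping sum, a sign check and the Chernoff bound.

## 1. Introduction

Let $P=P_1\otimes\cdots\otimes P_n$ and $Q=Q_1\otimes\cdots\otimes Q_n$ be distributions on $[q]^n$, given by their marginals. Their total variation distance is
$$
d=\max_{E\subseteq[q]^n}\bigl(P(E)-Q(E)\bigr)=P(A)-Q(A),\qquad\text{where } A=\{x:P(x)>Q(x)\}.
$$

**Theorem 1** (Feng, Guo, Jerrum and Wang [6]). *There is a randomised algorithm that, given $P$, $Q$, $\varepsilon>0$ and $0<\delta<1$, runs in time $O(n^2\varepsilon^{-2}\log(1/\delta))$ and outputs $\widehat d$ such that $(1-\varepsilon)d\le\widehat d\le(1+\varepsilon)d$ with probability at least $1-\delta$.*

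We use the conventions of [6]. Arithmetic has unit cost, and sampling from an explicit distribution on $[q]$ costs $O(q)$. The time bound hides a factor linear in $q$, and the logarithm is rounded up. We assume $\varepsilon<1$, since otherwise $0$ is a valid output.

### Previous work

Bhattacharyya et al. [3] showed that computing $d$ exactly is #P-hard, and approximated it in special cases. There are three main approaches to the general case.

* **Couplings.** The original proof [6] samples from the coordinatewise optimal coupling, conditioned on disagreement. It then reweights the sample against a globally optimal coupling.
* **Sparsification.** Feng, Liu and Liu [7] sparsify the distribution of the likelihood ratio. Their algorithm is deterministic and takes time $O(qn^2\varepsilon^{-1}\log q\,\log(n/(\varepsilon d)))$. Related compression methods handle mixtures of product distributions [2, 8].
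* **Filtered Monte Carlo.** Anand, Benford and Guo [1] sum the predictable increments of the absolute value of a posterior martingale. They obtain the best known dependence on $n$, with time $O(qn\varepsilon^{-2}\log(1/\delta))$.

The simplest earlier proofs that I know are those of [6] and [1].

### What is new

The contribution is a new estimator for $d$, which gives a simpler proof of Theorem 1 at full strength. The whole proof is in Section 2. It uses no coupling theory, conditional sampler, importance weights, martingale or variance calculation. Section 3 compares it with [6] and [1].

Section 4 is not needed for Theorem 1. It shows that a recursive use of the same argument comes within a factor $O(\log^2 n)$ of the running time of [1]. I do not claim a faster algorithm than [1].

The ingredients are classical. Changing one coordinate at a time is Lindeberg's replacement method, known in cryptography as the hybrid argument of Goldwasser–Micali and Yao. Summing over one coordinate exactly, instead of sampling it, is conditional Monte Carlo, which [1] also uses. The sign check is the Neyman–Pearson fact that the power of a likelihood ratio test is at least its size.

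The only result we quote is the following.

**Chernoff bound** [4; 5, Theorem 1.1]. *If $S$ is a sum of independent $[0,1]$-valued random variables and $0<\varepsilon<1$, then*
$$\Pr\bigl[\,|S-\mathbb E S|>\varepsilon\,\mathbb E S\,\bigr]\le 2\exp(-\varepsilon^2\,\mathbb E S/3).$$

## 2. Proof of Theorem 1

Draw $X\sim P$ and $Y\sim Q$ independently, and put
$$
A_k=\{c\in[q]:(X_1,\dots,X_{k-1},\,c,\,Y_{k+1},\dots,Y_n)\in A\},
\qquad
Z=\sum_{k=1}^n\bigl(P_k(A_k)-Q_k(A_k)\bigr).
$$
The algorithm outputs the average of $m=\lceil 3n\varepsilon^{-2}\ln(2/\delta)\rceil$ independent copies of $Z$.

**Running time.** By the definition of $A$,
$$
A_k=\{c: a_kP_k(c)>b_kQ_k(c)\},
$$
where $a_k=\prod_{i<k}P_i(X_i)\prod_{i>k}P_i(Y_i)$ and $b_k=\prod_{i<k}Q_i(X_i)\prod_{i>k}Q_i(Y_i)$. Prefix and suffix products give all the $a_k$ and $b_k$ in time $O(n)$. So each copy of $Z$ costs $O(qn)$, and the total is $O(qnm)$, as required.

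**The mean of $Z$ is $d$.** Let $h_k=\Pr[(X_1,\dots,X_k,Y_{k+1},\dots,Y_n)\in A]$. The set $A_k$ is independent of $X_k$ and $Y_k$, so
$$
\mathbb E\,P_k(A_k)=\Pr[X_k\in A_k]=h_k,\qquad
\mathbb E\,Q_k(A_k)=\Pr[Y_k\in A_k]=h_{k-1}.
$$
Summing over $k$ gives
$$
\mathbb E Z=h_n-h_0=P(A)-Q(A)=d. \tag{1}
$$

**Each term of $Z$ lies in $[0,d]$.** Fix any outcome of $X$ and $Y$. We claim that
$$
0\le P_k(A_k)-Q_k(A_k)\le d. \tag{2}
$$
The upper bound is the definition of $d$, applied to the event $\{x:x_k\in A_k\}$. For the lower bound there are two cases.

* If $a_k\le b_k$, then $P_k(c)>Q_k(c)$ for every $c\in A_k$. Sum over $A_k$.
* If $a_k>b_k$, then $P_k(c)\le Q_k(c)$ for every $c\notin A_k$. Sum over these $c$ and subtract from $1$.

**Conclusion.** If $d=0$, then $Z=0$ by (2), and the output is exact. Otherwise, by (1) and (2), $Z/(nd)$ lies in $[0,1]$ and has mean $1/n$. The Chernoff bound gives
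$$
\Pr\bigl[\,|\widehat d-d|>\varepsilon d\,\bigr]\le 2\exp\bigl(-\varepsilon^2m/(3n)\bigr)\le\delta. \qquad\blacksquare
$$

## 3. Comparison with earlier proofs

The difficulty in Theorem 1 is that $d$ may be exponentially small. The naive estimator $\mathbf 1_A(X)-\mathbf 1_A(Y)$ has mean $d$, but its nonzero values are $\pm1$. Our estimator splits this difference into $n$ single-coordinate changes and averages each one exactly over the coordinate that changes. Every averaged term is then nonnegative and at most $d$, however small $d$ is.

**Compared with [6].** That proof handles small $d$ by conditioning on a rare event, which requires the following steps:

1. Identify the disagreement probabilities of an optimal coupling.
2. Construct a second coupling and condition it on disagreement.
3. Derive the conditional marginals of this new, non-product distribution in order to sample from it.
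4. Show that its support is large enough for reweighting to be unbiased.
5. Compute the importance weight and show that it is at most $1$.
6. Compare the two couplings to show that the mean weight is at least $1/n$.

Steps 1–4 have no counterpart here, because we sample only from $P$ and $Q$. Steps 5 and 6 are replaced by (1) and (2). We never divide by a probability, so zero marginals need no special treatment. As in [6], the coordinates may have different alphabets.

**Compared with [1].** That estimator is also a sum of $n$ nonnegative single-coordinate terms, and its analysis has a case split similar to ours. The difference is in what is telescoped.

In [1] the sum runs through the distances between longer and longer prefixes, so the optimal test changes at every step. The proof follows this change with a hidden hypothesis, Bayesian updates, and a lemma evaluating the expected increase of the absolute posterior bias. A second-moment argument then gives linear time. That last argument could be dropped if only Theorem 1 were wanted, but the earlier steps define the estimator and establish its mean and range.

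We keep one event $A$ fixed and change the measure instead. Unbiasedness is then just linearity of expectation: the identity $\mathbb E Z=P(A)-Q(A)$ holds for any event $A$.

## 4. Supplement: near-linear time from the same argument

**Proposition 2.** *Applying the construction of Section 2 recursively to two blocks of coordinates achieves the guarantee of Theorem 1 in time $O(qn\log^2(2n)\,\varepsilon^{-2}\log(2/\delta))$.*

*Proof.* For an interval $I\subseteq[n]$, let $P_I$ and $Q_I$ be the marginals on $I$. For $a,b\ge0$, put
$$
\mu_I(a,b)=P_I(B)-Q_I(B),\qquad\text{where } B=\{z\in[q]^I: aP_I(z)>bQ_I(z)\}.
$$
Then $\mu_{[n]}(1,1)=d$. The proof of (2), with $I$ treated as a single coordinate, gives $0\le\mu_I(a,b)\le d$.

Define a random variable $T_I(a,b)$ as follows. If $|I|=1$, it equals $\mu_I(a,b)$. Otherwise split $I$ into halves $L$ and $R$ whose sizes differ by at most one. Draw $U\sim P_L$ and $V\sim Q_R$ independently, and set
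$$
T_I(a,b)=T_L\bigl(aP_R(V),\,bQ_R(V)\bigr)+T_R\bigl(aP_L(U),\,bQ_L(U)\bigr),
$$
using fresh randomness in each recursive call. The two summands, which we call $T'$ and $T''$, are independent.

Write $T=T_I(a,b)$ and $\mu=\mu_I(a,b)$. We show by induction on $|I|$ that, for every integer $r$ with $|I|\le 2^r$,
$$
\mathbb E T=\mu\qquad\text{and}\qquad \mathbb E T^2\le(r+1)\,d\mu .
$$
For $|I|=1$ this follows from $0\le\mu\le d$. Otherwise, apply the induction hypothesis conditionally on $V$ and on $U$. The means of $T'$ and $T''$ are
$$
\mu'=(P_L\otimes Q_R)(B)-Q_I(B),\qquad \mu''=P_I(B)-(P_L\otimes Q_R)(B),
$$
which sum to $\mu$. Both halves have size at most $2^{r-1}$, so
$$
\mathbb E T^2\le rd\mu'+rd\mu''+2\mu'\mu''\le rd\mu+\mu^2\le(r+1)\,d\mu .
$$

Take $r=\lceil\log_2n\rceil$. Then $T_{[n]}(1,1)$ has mean $d$ and variance at most $(r+1)d^2$, and it can be sampled in time $O(qn(r+1))$. If $d=0$, it is always zero. Otherwise, by Chebyshev's inequality, the average of $\lceil4(r+1)/\varepsilon^2\rceil$ copies is within $\varepsilon d$ of $d$ with probability at least $3/4$. By the Chernoff bound, the median of $O(\log(2/\delta))$ such averages fails with probability at most $\delta$. $\blacksquare$
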